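\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\HH}{\boldsymbol{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Classification of quasi-exceptional and exceptional domains in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A plane domain is called quasi-exceptional if it carries a positive harmonic function whose gradient on the boundary is the inner unit normal. It is called exceptional if this function also vanishes on the boundary. We classify the quasi-exceptional domains with finitely many boundary curves, or finitely many modulo a translation. Apart from the half-plane and the exterior of a disc, their holes are convex and lie in a row on an axis of symmetry. The number and the perimeters of the bounded holes can be prescribed freely, and with one more number they determine the domain. Using a recent theorem of Bi, we also classify the exceptional domains with no assumption on their connectivity.
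\end{abstract}
\maketitle

\section*{Introduction}
The function $\log|z|$ is positive and harmonic outside the unit disc. On the unit circle it vanishes and its gradient has length one. Hauswirth, H\'elein and Pacard \cite{HHP} called a domain \emph{exceptional} if it carries a function with these properties. Such functions are the entire classical solutions of the one-phase Bernoulli problem (see the survey \cite{FR}). Besides the half-plane and the exterior of a disc, they found the domain
\begin{equation}\label{eq:hairpin}
 \bigl\{x+iy\,;\,|x|<\tfrac{\pi}{2}+\cosh y\bigr\},
\end{equation}
and they asked for all exceptional domains in the plane. A further family is given by the periodic rows of hollow vortices of Baker, Saffman and Sheffield \cite{BSS}. Traizet \cite{T} proved that this list is complete if the number of boundary curves is finite, or finite modulo a translation (see also \cite{KLT}). The general case was left open.

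Eremenko and Lundberg \cite{EL} allowed the function to take different constant values on different boundary curves, and called the resulting domains \emph{quasi-exceptional}. This is the natural condition on the stream function of co-rotating hollow vortices of equal pressure. It is also natural in potential theory: when there are finitely many boundary curves, these are the null quadrature domains for arclength (cf.~\cite{EL,KL}). Their classification is thus the arclength counterpart of Sakai's theorem \cite{S} for area.

A partial classification in terms of Abelian differentials was given in \cite{EL}, together with doubly connected examples and a two-parameter periodic family. Traizet's proof does not extend to this setting. It reflects a minimal graph in the plane containing its boundary, and now the boundary curves lie in different planes.

We solve the classification problem for quasi-exceptional domains in both the finite and the periodic case. Set aside the half-plane and the exterior of a disc. A domain with finitely many boundary curves then has two unbounded holes and a row of $n\ge0$ bounded holes between them. There is exactly one such domain for each list of $n$ perimeters and each growth rate of the unbounded holes (Theorem~\ref{thm:F}). There is exactly one domain of period $T$ for each list of perimeters whose sum is less than $2T$ (Theorem~\ref{thm:P}).

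We take the use of a Joukowski variable from the work of Fujimori, Kawakami, Kokubu, Rossman, Umehara and Yamada \cite{FKKRUY} on zero mean curvature graphs of mixed type. They consider Weierstrass data of \emph{fold-type} on the sphere, whose Gauss map has modulus one exactly on the fixed set of a reflection. They determine all such data, pass to a Joukowski variable invariant under the reflection, and extend the surface across the fold to a proper map onto the plane. The double of a quasi-exceptional domain carries data of the same kind, but in arbitrary genus. We extend a primitive of these data over the holes to a proper map onto the plane, and this reveals a second reflection. The Joukowski transform of the Gauss map then makes the data explicit. Unlike in \cite{FKKRUY}, a period problem remains, and we show that it has exactly one solution.

Several other ingredients are borrowed. The passage to the double and to minimal surfaces is that of \cite{T,EL}. Lemma~\ref{lem:sym} is a variant of Alexandrov's reflection method. Forms like our $G^{\pm1}d\zeta$ are used by Meeks and Wolf \cite{MW}, and Proposition~\ref{prop:unique} follows the uniqueness argument of Jenkins and Serrin \cite{JS}.

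Very recently, Bi \cite{B} proved Meeks' conjecture on minimal surfaces with density two at infinity. In Section~\ref{sec:exc} we prove a density estimate which, together with that result, answers the question of \cite{HHP} in full (Theorem~\ref{thm:exc}). The hard part of that theorem is Bi's, and it is the only place where the preprint \cite{B} is used.

\section{Preliminaries}
By a \emph{domain} we mean a connected open set $\Omega\ne\C$ which is the interior of a closed smooth submanifold with boundary of $\C$. The components of $\C\setminus\Omega$ are its \emph{holes}. Each hole is bounded by one curve. We write $z=x+iy$, and denote by $\nu$ the unit normal of $\partial\Omega$ pointing into $\Omega$, regarded as a complex number.

\begin{definition}
A domain $\Omega$ is \emph{quasi-exceptional} if there is a function $u\in C^1(\overline\Omega)$, positive and harmonic in $\Omega$, with $\nabla u=\nu$ on $\partial\Omega$. It is \emph{exceptional} if $u$ can be chosen to vanish on $\partial\Omega$. It is of \emph{finite type} if one of the following holds:
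\begin{enumerate}
\item[(F)] $\Omega$ has finitely many holes.
\item[(P)] $\Omega$ is invariant under $z\mapsto z+T$ for some $T\ne0$, and has finitely many holes modulo this translation. We rotate so that $T>0$.
\end{enumerate}
\end{definition}

The function $u$ is constant on each boundary curve, and hence smooth on $\overline\Omega$. We extend it continuously to $\C$ by these constants, and set $g:=2u_z$ on $\overline\Omega$. Along a boundary curve, oriented with its hole on the left, we have
\begin{equation}\label{eq:bdry}
 g=\bar\nu,\qquad g\,dz=i\,|dz|,\qquad g^2dz=-d\bar z.
\end{equation}
So $g$ and $\omega:=i\,dz$ extend by reflection to the double $\hat\Omega$ of $\Omega$, and $dg/(g^2\omega)$ is imaginary along $\partial\Omega$. If $|g|<1$ on $\Omega$, then $|g|=1$ exactly on the fixed set of the reflection. These are conditions (ii) and (iii) in the definition of Weierstrass data of fold-type in \cite{FKKRUY}.

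\begin{lemma}\label{lem:convex}
Let $\Omega$ be a quasi-exceptional domain with $|g|\le1$ which is not a half-plane. Then $|g|<1$ on $\Omega$, and every hole is strictly convex. Moreover, there is a Lipschitz map $\Phi:\C\to\C$, constant on each hole, such that
\begin{equation}\label{eq:Phi}
 d\Phi=\tfrac12\,(dz+\bar g^2d\bar z)\qquad\text{on }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
If $|g|=1$ at an interior point, then $g$ is constant. Hence so is $\nu$, and $\Omega$ is a half-plane. Thus $|g|<1$, and Hopf's lemma gives
$$
 0>\partial_\nu\log|g|=u_{\nu\nu}=-\kappa,
$$
where $\kappa$ is the curvature of the boundary of the hole. A closed, connected, locally convex set is convex, so the holes are strictly convex.

The form \eqref{eq:Phi} is closed, and it vanishes along $\partial\Omega$ by \eqref{eq:bdry}. The closed boundary curves generate the homology of $\overline\Omega$. So the form has a primitive which is constant on each boundary curve, and we extend it by these constants.
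\end{proof}

Suppose now that $\Omega$ is of finite type. In case (P), the function $g(z+T)-g(z)$ vanishes on $\partial\Omega$, and hence identically. So $u(z+T)-u(z)$ is constant, and it is zero because $u>0$.

Let $\Omega'$ be $\Omega$ in case (F) and $\Omega/T\Z$ in case (P). We regard it as a subset of the Riemann sphere, using $e^{2\pi iz/T}$ in case (P). Its boundary consists of finitely many curves and at most two further points. By the theorems of Koebe and Carath\'eodory, $\Omega'$ together with its boundary curves is conformally a compact bordered surface with finitely many points removed. We call these points \emph{punctures} or \emph{boundary ends}, according as they lie in the interior or on the border.

A boundary end has a neighborhood $\{\tau\,;\,\Im\tau\ge0,\ |\tau|>1\}$. By Lemma~\ref{lem:end} in the appendix, $g$ and $dz/d\tau$ are holomorphic at $\tau=\infty$, and
\begin{equation}\label{eq:end}
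 |g(\infty)|=1,\qquad z=c\tau+O(\log|\tau|)\quad(c\neq0).
\end{equation}
Thus, for each $\varepsilon>0$, the end contains the distant part of a sector of opening $\pi-\varepsilon$ about the direction $\overline{g(\infty)}$.

\begin{proposition}\label{prop:ends}
Let $\Omega$ be a quasi-exceptional domain of finite type which is neither a half-plane nor the exterior of a disc. Then $|g|<1$ on $\Omega$, and the following hold.
\begin{enumerate}
\item[(F)] There are two boundary ends and no punctures. After a rotation, $g\to-i$ at the upper end and $g\to i$ at the lower end. There are two unbounded holes, the boundary of each joins the two ends, and $|y|-|x|$ is bounded above on the holes.
\item[(P)] All holes are bounded. There is $\alpha>0$ such that $g\to\mp i\alpha$ exponentially as $y\to\pm\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By B\^ocher's theorem, near a puncture $u$ is a function harmonic at the puncture plus $a\log|z|$ in case (F), or plus $a_\pm|y|$ in case (P). Here $a,a_\pm\ge0$. So $g$ extends continuously to the compact bordered surface, and $|g|\le1$ by the maximum principle. Hence Lemma~\ref{lem:convex} applies.

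Consider case (F). The domain is unbounded, since otherwise the integral of $\partial_\nu u$ over $\partial\Omega$ would vanish. Suppose that it has no boundary end. Then $g=a/z+O(z^{-2})$, and the holes have finite perimeters $\ell_j$ and areas $A_j$. Integrating $g\,dz$ and $zg^2dz$ and using \eqref{eq:bdry}, we get $2\pi a=\sum\ell_j$ and $\pi a^2=\sum A_j$. The isoperimetric inequality gives
$$
 \Bigl(\sum\ell_j\Bigr)^2=4\pi\sum A_j\le\sum\ell_j^2.
$$
So there is one hole and it is a disc, which we have excluded.

Suppose that there is exactly one boundary end. Then $\nu$ has the same limit in both directions along the unbounded boundary curve. This is impossible, since the normal of an unbounded strictly convex set turns through an angle in $(0,\pi]$. The sectors contained in different ends are disjoint. So there are exactly two ends, and their directions are opposite. They lie on one component of the border and divide it into two arcs. The holes miss both sectors. This proves (F).

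In case (P) there is no boundary end, because a sector does not inject into $\C/T\Z$. A strictly convex curve is not invariant under a translation. So all holes are bounded, and there are two punctures. The difference $\Phi(z+T)-\Phi(z)$ is constant, and it tends to $T(1-a_\pm^2)/2$ as $y\to\pm\infty$. Hence $a_+=a_-=:\alpha$. By \eqref{eq:bdry}, $2\alpha T$ is the total perimeter of the holes in one period, so $\alpha>0$.
\end{proof}

\section{A characterization of quasi-exceptional domains}
We first describe the data that will appear. Let $\HH$ be the upper half-plane, with coordinate $\zeta=\xi+is$.

\begin{definition}\label{def:datum}
A \emph{slit datum} is a set of bounded open intervals in $\R$ with disjoint closures, called \emph{gaps}, of one of the following types:
\begin{enumerate}
\item[(F)] There are $n+1$ gaps $E_0,\dots,E_n$, where $n\ge0$.
\item[(P)] The set is invariant under $\xi\mapsto\xi+\Lambda$, with $n\ge1$ gaps $E_1,\dots,E_n$ in a period.
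\end{enumerate}
The gaps are numbered from left to right. The complementary intervals are the \emph{slits}, and $S_j$ denotes the slit between $E_{j-1}$ and $E_j$. In case (F) there are also two unbounded slits $S_0$ and $S_{n+1}$.

Let $E$ be the union of the listed gaps, and $\Gamma$ its length. We set
\begin{equation}\label{eq:G}
 G(\zeta):=\exp\Bigl(\frac12\int_E k(t-\zeta)\,dt\Bigr),\qquad
 k(t):=\begin{cases}1/t&\text{in case (F)},\\
 \dfrac\pi\Lambda\cot\dfrac{\pi t}\Lambda&\text{in case (P)},\end{cases}
\end{equation}
and let $P$ and $Q$ be holomorphic functions on $\HH$ with
\begin{equation}\label{eq:PQ}
 P'=\frac{G+G^{-1}}2,\qquad Q'=\frac{G-G^{-1}}{2i}.
\end{equation}
For $j=1,\dots,n$ we set
$$
 L_j^\pm:=\int_{S_j}G^{\pm1}d\xi,\qquad \ell_j:=L_j^++L_j^-.
$$
The datum satisfies the \emph{period condition} if $L_j^+=L_j^-$ for all $j$.
\end{definition}

The function $\arg G$ is the bounded harmonic function on $\HH$ equal to $\pi/2$ on the gaps and to $0$ on the slits. On each slit, $G$ is strictly increasing. The square $G^2$ is meromorphic on $\C$, with a simple pole at the left endpoint and a simple zero at the right endpoint of each gap. In particular, $P$ and $Q$ are continuous on $\overline{\HH}$.

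\begin{theorem}\label{thm:char}
Let $\Omega$ be as in Proposition~\ref{prop:ends}. After a translation, $\Omega$ is symmetric in the real axis. There is a slit datum of the same type, satisfying the period condition, such that for suitable constants of integration
\begin{equation}\label{eq:rep}
 z=\zeta+Q(\zeta)
\end{equation}
maps $\HH$ conformally onto $\Omega\cap\{y>0\}$ and $u=\Im P$.
\end{theorem}

The variable $\zeta$ will be the function $\zeta:=x-\overline\Phi$, which is defined on the whole $z$-plane. On each hole it equals $x$ plus a constant. On $\Omega$ it satisfies
\begin{equation}\label{eq:zeta}
 d\zeta=\frac{1-g^2}2\,dz,\qquad 2u_\zeta=\frac{2g}{1-g^2}.
\end{equation}
The proof of the theorem rests on two lemmas.

\begin{lemma}\label{lem:slit}
The function $\zeta$ maps the holes onto disjoint horizontal slits, and maps $\Omega$ conformally onto their complement. We have $u=U\circ\zeta$ for a continuous subharmonic function $U$ on $\C$, and
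\begin{equation}\label{eq:growth}
 U=a|s|+O(1)\qquad\text{for some }a>0.
\end{equation}
The slits have finitely many heights. In case (F), the two unbounded slits have the same height.
\end{lemma}

\begin{proof}
We have $\Re(1-g^2)>0$ on $\Omega$, and $d\zeta=dx$ on the holes. Integration along the segment from $z_1$ to $z_2\ne z_1$ gives
\begin{equation}\label{eq:mono}
 \Re\Bigl((\zeta(z_2)-\zeta(z_1))\,\overline{(z_2-z_1)}\Bigr)\ge0,
\end{equation}
with equality only if the segment is vertical and lies in a hole. So each fiber of $\zeta$ is a point of $\Omega$ or a vertical chord of a hole.

In case (F), $d\zeta/dz\to1$ at both ends, and
$$
 \frac{2g}{1-g^2}\pm i=\mp i\,\frac{(g\pm i)^2}{1-g^2}.
$$
With the upper signs this is $O(\tau^{-2})$ at the upper end, and with the lower signs it is $O(\tau^{-2})$ at the lower end. So $u-s$ has a finite limit at the upper end, and $u+s$ has one at the lower end. Both unbounded holes reach both ends, so $u$ and $s$ take the same values on the two of them. Since $u\ge0$, we also get $u=|s|+O(1)$.

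In case (P), we have
$$
 \zeta=\tfrac12(1+\alpha^2)z+O(1),\qquad u=\alpha|y|+O(1),
$$
and $\zeta(z+T)-\zeta(z)$ is the real constant $\Lambda:=T(1+\alpha^2)/2$.

In both cases, these formulas and Proposition~\ref{prop:ends} show that $\zeta:\C\to\C$ is proper. By \eqref{eq:mono}, the linear homotopy from $\zeta-\zeta(0)$ to the identity is also proper. So $\zeta$ has degree one and is onto. As $u$ is constant on the fibers, it descends to a continuous function $U$. This function is harmonic off the slits. It has a local minimum at each point of a slit, because $\partial_\nu u=1$. Hence it is subharmonic.
\end{proof}

\begin{lemma}\label{lem:sym}
All slits lie on one horizontal line, and $U$ is symmetric in this line.
\end{lemma}

\begin{proof}
Suppose that the heights are not all equal. By Lemma~\ref{lem:slit}, the greatest or the least height is attained by the slit of a bounded hole $K$. Replacing $\Omega$ by its mirror image if necessary, we may assume that it is the greatest. Adding a constant to $\Phi$, we may assume that it is $0$. We set
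$$
 V(\zeta):=U(\zeta)-U(\bar\zeta)\qquad(\zeta\in\overline{\HH}).
$$
Since $U$ is harmonic on $\HH$, the function $V$ is superharmonic. It vanishes on $\R$ and is bounded by \eqref{eq:growth}, so $V\ge0$. It is not identically zero, because $U$ is not harmonic near a slit in the lower half-plane. By Hopf's lemma,
\begin{equation}\label{eq:hopf}
 \liminf_{s\to+0}\frac{V(\xi+is)}s>0\qquad(\xi\in\R).
\end{equation}

On $\partial\Omega$ we have $d\zeta(\nu)=\frac12(1-\bar\nu^2)\nu=i\Im\nu$. Let $p$ be the highest point of $K$, and let $q$ be the other endpoint of the vertical chord through $p$. Then $\Im\nu(p)=1$, $\Im\nu(q)<0$ and $\zeta(p)=\zeta(q)=:\xi$. Neighborhoods of $p$ and $q$ in $\overline\Omega$ are mapped diffeomorphically to the upper and the lower side of the slit at $\xi$. Since $\partial_\nu u=1$ at both points,
$$
 \lim_{s\to+0}\frac{V(\xi+is)}s=1-\frac1{|\Im\nu(q)|}\le0.
$$
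This contradicts \eqref{eq:hopf}.

We may therefore assume that all slits lie in $\R$. Then $V$ is a bounded harmonic function vanishing on $\R$, so $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
We normalize so that the slits lie in $\R$. The intervals between them form a slit datum. The map $g\mapsto2g/(1-g^2)$ is injective on the unit disc, so Lemma~\ref{lem:sym} and \eqref{eq:zeta} give $g(\bar\zeta)=\overline{g(\zeta)}$. Since $dz/d\zeta=2/(1-g^2)$, we have $z(\bar\zeta)=\overline{z(\zeta)}$ after a vertical translation. Thus $\Omega$ is symmetric, and $\HH$ corresponds to its upper half.

The function $g$ is real on the gaps, and $\Im g=-\Im\nu\le0$ on the upper sides of the slits. So $g$ maps $\HH$ into the lower half of the unit disc. The composition of the two reflections of $\hat\Omega$ sends $g$ to $1/g$, and we pass to the invariant
$$
 J:=\frac{g+g^{-1}}2 .
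$$
It maps $\HH$ into $\HH$, and its boundary values are real or infinite, with $|J|\le1$ exactly on the slits. Therefore
$$
 \tilde G:=\sqrt{\frac{1+J}{1-J}}=i\,\frac{1+g}{1-g}
$$
takes values in the first quadrant, with argument $0$ on the slits and $\pi/2$ on the gaps. So $\tilde G/G$ is a positive constant. By Proposition~\ref{prop:ends} and \eqref{eq:G}, both $|\tilde G|$ and $|G|$ tend to $1$ as $s\to\infty$. Hence $\tilde G=G$, that is,
\begin{equation}\label{eq:gG}
 g=\frac{G-i}{G+i}.
\end{equation}
Now \eqref{eq:zeta} becomes $dz/d\zeta=1+Q'$ and $2u_\zeta=-iP'$. Along $S_j$ the function $y$ changes by $(L_j^--L_j^+)/2$. As $y$ vanishes on all gaps, the period condition holds.
\end{proof}

\section{Domains induced by slit data}
We record the behavior of a slit datum at infinity. In case (F), we have $\log G=-\Gamma/(2\zeta)+O(\zeta^{-2})$, and so
\begin{equation}\label{eq:asymF}
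 P=\zeta+O(1),\qquad Q=im\log\zeta+\text{const}+O(\zeta^{-1}),\qquad m:=\Gamma/2.
\end{equation}
In case (P), we have exponential convergence
\begin{equation}\label{eq:asymP}
 P'\to\cos\theta,\quad Q'\to\sin\theta\quad(s\to\infty),\qquad
 \theta:=\frac{\pi\Gamma}{2\Lambda}\in\Bigl(0,\frac\pi2\Bigr).
\end{equation}
Integrating $\Re P'$ and $\Im Q'$ over a period, we get
\begin{equation}\label{eq:sums}
 \sum_{j=1}^n\ell_j=2\Lambda\cos\theta,\qquad \sum_{j=1}^n(L_j^+-L_j^-)=0.
\end{equation}

The converse of Theorem~\ref{thm:char} needs no further condition for embeddedness.

\begin{proposition}\label{prop:converse}
Every slit datum satisfying the period condition arises from a quasi-exceptional domain as in Theorem~\ref{thm:char}. The holes correspond to the slits in the same order, and the hole of $S_j$ has perimeter $\ell_j$.

In case (F), the boundaries of the unbounded holes satisfy $|y|=m\log|x|+O(1)$ as $|x|\to\infty$. In case (P), the domain has period $T=\Lambda(1+\sin\theta)$.
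\end{proposition}

\begin{proof}
Write $G=e^{\rho+i\vartheta}$, where $0<\vartheta<\pi/2$ on $\HH$. Then
\begin{equation}\label{eq:parts}
\begin{aligned}
 P'&=\cosh\rho\cos\vartheta+i\sinh\rho\sin\vartheta,\\
 Q'&=\cosh\rho\sin\vartheta-i\sinh\rho\cos\vartheta.
\end{aligned}
\end{equation}
So the map \eqref{eq:rep} satisfies $\Re z'>1$, and $|z(\zeta_1)-z(\zeta_2)|\ge|\zeta_1-\zeta_2|$ on $\overline{\HH}$. It is therefore injective and proper.

On the gaps $z'>0$, and by the period condition we can normalize $y=0$ on all of them. On a slit,
$$
 z'=1-\frac i2\,(G-G^{-1}),\qquad |z'|=\frac{G+G^{-1}}2 .
$$
As $G$ is increasing, the image of a bounded slit $S_j$ is a strictly concave arc of length $\ell_j/2$ with endpoints on the real axis. The images of $S_0$ and $S_{n+1}$ in case (F) also lie above the axis, since $G>1$ on $S_0$ and $G<1$ on $S_{n+1}$. Thus $z(\R)$ is the graph of a function $f\ge0$ on $\R$, and $z(\HH)=\{y>f(x)\}$.

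Let $\Omega$ be the union of this set, its mirror image and the images of the gaps. Near an endpoint $b$ of a slit, use $\sigma=|\xi-b|^{1/2}$ as a parameter on the slit. Then $x$ is an even and $y$ an odd analytic function of $\sigma$, and $dy/d\sigma\ne0$ at $\sigma=0$. So $\partial\Omega$ is smooth.

Set $u:=\Im P$. Then $2u_z=-iP'/z'$ is the function \eqref{eq:gG}, which is continuous on $\overline{\HH}$. It is real on the gaps, so the even extension of $u$ is harmonic on $\Omega$. On a slit,
$$
 \nu=\frac{iz'}{|z'|}=\frac{G+i}{G-i}=\bar g,
$$
that is, $\nabla u=\nu$. By \eqref{eq:asymF} and \eqref{eq:asymP}, $u$ is bounded below, and we make it positive by adding a constant. The same formulas give the last two assertions.
\end{proof}

\begin{example}\label{ex:hairpin}
Take the datum with the single gap $(-m,m)$. Setting $\zeta=m\sin\sigma$, we get
$$
 z=m(\sigma+\sin\sigma),\qquad u=m\Re\cos\sigma\qquad(|\Re\sigma|<\pi/2).
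$$
This is the exceptional domain \eqref{eq:hairpin} scaled by $m$. Here $\omega=-4im\,dg/(1+g^2)^2$. Up to a rotation and a homothety, $(g,\omega)$ is the Weierstrass data of the surface $\mathcal J_2$ in \cite{FKKRUY}.
\end{example}

\begin{example}\label{ex:BSS}
For a datum of type (P) with $n=1$, the period condition holds by \eqref{eq:sums}. Since $u$ is periodic, the domain is exceptional. These domains are the rows of hollow vortices of \cite{BSS}.
\end{example}

\section{The period problem}
\begin{proposition}\label{prop:exist}
Let $\Gamma,\ell_1,\dots,\ell_n$ be positive numbers. For each of the types (F) and (P), there is a slit datum with these invariants which satisfies the period condition.
\end{proposition}

\begin{proof}
We may assume that $n\ge1$. Up to translation, a datum is determined by the lengths $\gamma_j$ of the gaps $E_j$ and the lengths $\beta_j$ of the slits $S_1,\dots,S_n$. We let $\gamma$ range over the closed simplex
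$$
 \Delta:=\Bigl\{\gamma\,;\,\gamma_j\ge0,\ \sum\gamma_j=\Gamma\Bigr\}.
$$
Formula \eqref{eq:G} still defines $G$ and $L_j^\pm$ when some gaps have length zero.

Let $\xi$ be an interior point of $S_j=[p,q]$. In case (P), choose the representatives of the gaps in $(\xi,\xi+\Lambda)$, and note that $k(t)\le1/t$ for $0<t<\Lambda$. In case (F), the gaps to the left of $\xi$ contribute negatively to $\log G$. Either way we get the first of the inequalities
$$
 G(\xi)^2\le1+\frac\Gamma{q-\xi},\qquad G(\xi)^{-2}\le1+\frac\Gamma{\xi-p},
$$
and the second follows by symmetry. By dominated convergence, $L_j^\pm$ are positive continuous functions on $\Delta\times(0,\infty)^n$. Moreover,
\begin{equation}\label{eq:Lbounds}
 2\beta_j\le L_j^++L_j^-\le2\beta_j+4\sqrt{\Gamma\beta_j}.
\end{equation}

Choose $\varepsilon>0$ with $2\varepsilon+4\sqrt{\Gamma\varepsilon}<\min\ell_j$, and let $D:=\Delta\times\prod_j[\varepsilon,\ell_j]$. Set $r_j:=\log(L_j^+/L_j^-)$. We put $r_0=r_{n+1}=0$ in case (F), and $r_{n+1}=r_1$ in case (P). Consider the vector field $v$ on $D$ given by
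$$
 \dot\gamma_j=r_{j+1}-r_j,\qquad \dot\beta_j=\ell_j-L_j^+-L_j^- .
$$
It preserves $\sum\gamma_j$. We claim that it points strictly inward on every face of $D$.

For the faces $\beta_j=\varepsilon$ and $\beta_j=\ell_j$, this follows from \eqref{eq:Lbounds}. For the other faces, note that $e^{r_j}$ is the mean of $G^2$ on $S_j$ with weight $G^{-1}$. If $\gamma_j=0$ and both adjacent slits are bounded, then $G$ is strictly increasing on the interval $S_j\cup S_{j+1}$, and so $r_j<r_{j+1}$. If $\gamma_0=0$ in case (F), then $G>1$ on $S_1$, and so $r_1>0=r_0$. In the same way, $\gamma_n=0$ gives $r_n<0=r_{n+1}$. This proves the claim.

Compose $w\mapsto w+v(w)$ with the nearest point projection onto $D$. By Brouwer's theorem, this map has a fixed point $w$. Then $v(w)\cdot(w'-w)\le0$ for all $w'\in D$. By the claim we may take $w'=w+tv(w)$ with small $t>0$, so $v(w)=0$. By the claim again, all $\gamma_j$ are positive at $w$.

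At $w$ we have $L_j^++L_j^-=\ell_j$, and all $r_j$ are equal. Their common value is zero, by the definition of $r_0$ in case (F) and by \eqref{eq:sums} in case (P).
\end{proof}

\begin{proposition}\label{prop:unique}
The datum in Proposition~\ref{prop:exist} is unique up to translation.
\end{proposition}

\begin{proof}
In case (P), \eqref{eq:asymP} and \eqref{eq:sums} give
\begin{equation}\label{eq:theta}
 \frac{\theta}{\cos\theta}=\frac{\pi\Gamma}{\sum\ell_j},
\end{equation}
so the invariants determine $\theta$ and $\Lambda$.

Take a datum satisfying the period condition. Set $\psi:=\Re P$ and $\varphi+i\eta:=Q$, normalized so that $\eta=0$ on the gaps. By \eqref{eq:parts}, $\psi_\xi>0$ on $\HH$. By \eqref{eq:asymF} and \eqref{eq:asymP}, the map $(\xi,s)\mapsto(\psi,s)$ is therefore a diffeomorphism of $\HH$ onto itself, and it extends to a proper map of $\overline{\HH}$. It collapses each gap to a point, which we call a \emph{jump point}. It is a local diffeomorphism up to the interior of each slit $S_j$, and maps this interior onto an interval $I_j$. The length of $I_j$ is $\ell_j/2$ for $j=1,\dots,n$.

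We regard $\varphi$ and $\eta$ as functions of $(\psi,s)$. Then $\varphi$ is bounded on bounded sets and constant on each $I_j$, and $\eta$ tends to $0$ at the jump points. From \eqref{eq:parts} we compute
\begin{equation}\label{eq:grad}
 \varphi_\psi=\tan\vartheta,\quad \varphi_s=\frac{\sinh\rho}{\cos\vartheta},\quad
 \eta_\psi=-\tanh\rho,\quad \eta_s=\frac{\sin\vartheta}{\cosh\rho}.
\end{equation}
Hence
\begin{equation}\label{eq:conj}
 d\eta=\frac{\varphi_\psi\,ds-\varphi_s\,d\psi}{W},\qquad
 W:=\sqrt{1+|\nabla\varphi|^2}=\frac{\cosh\rho}{\cos\vartheta}.
\end{equation}
In particular, $|\nabla\eta|\le1$.

Now take two data with the same invariants, and mark their functions by the subscripts $1$ and $2$. Adding a constant to one $\psi$, we may assume that they have the same intervals $I_j$. Consider the form
$$
 \lambda:=(\varphi_1-\varphi_2)\,d(\eta_1-\eta_2).
$$
By \eqref{eq:conj},
$$
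 d\lambda=(\nabla\varphi_1-\nabla\varphi_2)\cdot
 \Bigl(\frac{\nabla\varphi_1}{W_1}-\frac{\nabla\varphi_2}{W_2}\Bigr)\,d\psi\wedge ds.
$$
The function $p\mapsto\sqrt{1+|p|^2}$ is strictly convex. So the coefficient of $d\lambda$ is non-negative, and it vanishes only where $\nabla\varphi_1=\nabla\varphi_2$.

We apply Stokes' theorem on a half-disc of radius $R$ in case (F), and on a period rectangle of height $R$ in case (P). In both cases we first remove half-discs of radius $\delta$ about the jump points. The small semicircles contribute $O(\delta)$. A bounded interval $I_j$ contributes a constant times the increment of $\eta_1-\eta_2$, which tends to $0$ with $\delta$.

In case (F), we add constants to $\varphi_1$ and $\varphi_2$ so that, by \eqref{eq:asymF}, both are
$$
 -m\arg(\psi+is)+O(|\psi+is|^{-1}).
$$
Then $\varphi_1=\varphi_2$ on $I_0$ and on $I_{n+1}$. On the large semicircle, $\varphi_1-\varphi_2$ is $O(1/R)$, and so are $\nabla\eta_1$ and $\nabla\eta_2$ by \eqref{eq:grad}.

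In case (P), the functions $\varphi_1-\varphi_2$ and $\eta_1-\eta_2$ are periodic, so the vertical sides cancel. On the top side, $\varphi_1-\varphi_2$ stays bounded and both functions $\eta_\psi$ tend to $0$.

Letting $\delta\to0$ and $R\to\infty$, we find $d\lambda=0$ in both cases. So $\nabla\varphi_1=\nabla\varphi_2$. By \eqref{eq:grad}, $G_1=G_2$ as functions of $(\psi,s)$. Since $d\xi=(d\psi+\Im P'\,ds)/\Re P'$, the difference $\xi_1-\xi_2$ is constant. Hence the two data differ by a translation.
\end{proof}

Theorem~\ref{thm:char} and Propositions~\ref{prop:converse}, \ref{prop:exist} and \ref{prop:unique}, with $\Gamma=2m$, give the classification in case (F).

\begin{theorem}\label{thm:F}
Let $\Omega$ be a quasi-exceptional domain with finitely many holes which is neither a half-plane nor the exterior of a disc. After a rigid motion, its holes are strictly convex sets $K_0,\dots,K_{n+1}$ $(n\ge0)$, symmetric in the real axis and met by it in this order. The holes $K_1,\dots,K_n$ are bounded. There is $m>0$ such that the boundaries of $K_0$ and $K_{n+1}$ satisfy
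$$
 |y|=m\log|x|+O(1)\qquad(|x|\to\infty).
$$
Conversely, let $n\ge0$ and $m,\ell_1,\dots,\ell_n>0$. Then there is exactly one such domain, up to horizontal translation, with this value of $m$ and with $K_j$ of perimeter $\ell_j$ for $j=1,\dots,n$.
\end{theorem}

The periodic case is as follows.

\begin{theorem}\label{thm:P}
Let $\Omega$ be a quasi-exceptional domain, not a half-plane, which has period $T>0$ and $n<\infty$ holes modulo $T$. Then the holes are bounded, strictly convex, and symmetric in a common horizontal line. Their perimeters $\ell_1,\dots,\ell_n$, taken in order along this line, satisfy
$$
 \ell_1+\dots+\ell_n<2T.
$$
Conversely, each list of positive numbers satisfying this inequality is realized by exactly one such domain, up to translation.
\end{theorem}

\begin{proof}
By the same four results, the domains with given $\ell_1,\dots,\ell_n$ correspond bijectively to the values $\Gamma\in(0,\infty)$. By \eqref{eq:theta}, they correspond bijectively to the values $\theta\in(0,\pi/2)$. Proposition~\ref{prop:converse} and \eqref{eq:sums} give
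$$
 \frac{\ell_1+\dots+\ell_n}{2T}=\frac{\cos\theta}{1+\sin\theta},
$$
and the right-hand side decreases strictly from $1$ to $0$.
\end{proof}

\section{Exceptional domains of arbitrary connectivity}\label{sec:exc}
In this section we drop the assumption of finite type. The \emph{density at infinity} of a properly embedded minimal surface in $\R^3$ is the limit of $A(r)/(\pi r^2)$, where $A(r)$ is its area in the ball of radius $r$ about the origin. The following is \cite[Theorem 1.1]{B} combined with \cite[Section 6]{MW}.

\begin{fact}\label{fact:Bi}
A connected, properly embedded minimal surface without boundary in $\R^3$ whose density at infinity is less than three is a plane, a catenoid or a singly periodic Scherk surface.
\end{fact}

Let $\Omega$ be an exceptional domain which is not a half-plane. Let $d$ be the distance from a point $z\in\Omega$ to $\partial\Omega$. Harnack's inequality, applied along the radius to a nearest boundary point, gives $u(z)\le2d$. Hence $|g(z)|\le2u(z)/d\le4$. As $g$ is bounded and $|g|=1$ on $\partial\Omega$, the Phragm\'en--Lindel\"of principle gives $|g|\le1$. So Lemma~\ref{lem:convex} applies.

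Following Traizet \cite{T}, we set
$$
 F:=(z-\Phi,\,u):\C\to\C\times\R=\R^3 .
$$
This map is Lipschitz, and on $\overline\Omega$ we have
\begin{equation}\label{eq:F}
 F=\Re\int\Bigl(\frac{1-g^2}2,\,-i\,\frac{1+g^2}2,\,g\Bigr)dz.
\end{equation}
So it is a conformal minimal immersion there, with metric $\frac14(1+|g|^2)^2|dz|^2$. Its normal is horizontal exactly on $\partial\Omega$, where $\partial_\nu F=(0,0,1)$. By reflection in the horizontal plane, $F$ extends to a complete minimal immersion of $\hat\Omega$.

\begin{lemma}\label{lem:density}
The map $F:\hat\Omega\to\R^3$ is a proper embedding, and its density at infinity is at most two.
\end{lemma}

\begin{proof}
The differential of $z-\Phi$ is symmetric and positive definite, both on $\Omega$ and inside the holes. So $z-\Phi$ is injective on $\C$. Since $u>0$ on $\Omega$, the map $F$ is injective on $\hat\Omega$.

Fix $R>0$, and set $v:=\frac12\log(1+|F|^2/R^2)$ on $\overline\Omega$. Then $v\ge0$, and $\partial_\nu v=0$ on $\partial\Omega$. The Laplacian of $|F|^2$ on a minimal surface equals $4$, so
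\begin{equation}\label{eq:sub}
 \Delta v\,dx\,dy\ge\frac{2R^2}{(R^2+|F|^2)^2}\,dA,
\end{equation}
where $dA$ is the area element of $F$. There is a constant $c>0$ such that $v\le t:=\log r+c$ on each circle $|z|=r\ge1$. We set
$$
 \mathcal E(t):=\int_{\Omega\cap\{|z|<r\}}|\nabla v|^2dx\,dy,\qquad
 \mathcal M(t):=\int_{\Omega\cap\{|z|<r\}}\Delta v\,dx\,dy.
$$
Green's formula and the Cauchy--Schwarz inequality give, for almost all $t$,
$$
 \mathcal E^2\le2\pi t^2\mathcal E',\qquad \mathcal M^2\le2\pi\mathcal E'.
$$
The first inequality says that $(-1/\mathcal E)'\ge1/(2\pi t^2)$. Integrating from $t$ to $\infty$, we get $\mathcal E\le2\pi t$. As $\mathcal M$ is increasing, the second inequality then gives $\mathcal M\le2\pi$. By \eqref{eq:sub},
\begin{equation}\label{eq:area}
 \int_{\hat\Omega}\frac{R^2}{(R^2+|F|^2)^2}\,dA\le2\pi.
\end{equation}

In particular, the preimage of each ball has finite area. Intrinsic unit discs of a complete minimal surface have area at least $\pi$, and a divergent sequence contains the centers of infinitely many disjoint such discs. So $F$ is proper. Finally, the left-hand side of \eqref{eq:area} equals
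$$
 \int_0^\infty\frac{4R^2r\,A(r)}{(R^2+r^2)^3}\,dr.
$$
Since $A(r)/r^2$ is non-decreasing, this tends to $\pi$ times the density at infinity as $R\to\infty$.
\end{proof}

\begin{theorem}\label{thm:exc}
Up to similarity, every exceptional domain in the plane is a half-plane, the exterior of a disc, the domain \eqref{eq:hairpin}, or one of the periodic domains in Example~\ref{ex:BSS}.
\end{theorem}

\begin{proof}
Suppose that $\Omega$ is not a half-plane. Then $g$ is not constant. By Lemma~\ref{lem:density} and Fact~\ref{fact:Bi}, $F(\hat\Omega)$ is a catenoid or a singly periodic Scherk surface.

In the first case, $\hat\Omega$ is a twice punctured sphere. The fixed set $\partial\Omega$ of its reflection is a circle with at most two points removed. So $\Omega$ has either a single bounded hole and no other, or at most two holes, all unbounded. By Theorem~\ref{thm:F} and Example~\ref{ex:hairpin}, it is the exterior of a disc or is similar to \eqref{eq:hairpin}.

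In the second case, the translations preserving the surface all have one direction. The reflection preserves this direction, so it is horizontal or vertical. It is not vertical, because the normal is horizontal only at height zero. So the period of the surface induces a conformal automorphism of $\Omega$ without fixed points, which preserves $dF$. By \eqref{eq:F} it preserves $dz$, and hence it is a translation $z\mapsto z+T$.

The quotient of $\hat\Omega$ by this automorphism is a sphere with four punctures. The fixed set of its reflection is again a circle with finitely many points removed. So $\Omega$ is of type (P). By Theorem~\ref{thm:P} its holes are bounded, and therefore $n=1$.
\end{proof}

Our results do not cover quasi-exceptional domains which are neither exceptional nor of finite type. For these, Lemma~\ref{lem:sym} may lack a highest slit, and the following question remains.

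\medskip
\noindent{\bf Problem.}
{\it Does every quasi-exceptional domain with bounded $\nabla u$ have an axis of symmetry which meets all of its holes?}

\appendix
\section{The data at a boundary end}
Results of the following kind appear in \cite{T,EL}. We give a proof in the form used above. In case (P), the function $z$ is a lift of the end to $\C$.

\begin{lemma}\label{lem:end}
Let $\{\tau\,;\,\Im\tau\ge0,\ |\tau|>1\}$ be a neighborhood of a boundary end of a quasi-exceptional domain of finite type. Then $g$ and $z':=dz/d\tau$ extend holomorphically to $\tau=\infty$, with $|g(\infty)|=1$ and $z'(\infty)\ne0$.
\end{lemma}

\begin{proof}
Write $\tau=re^{it}$. The function $u$ is constant on each of the two real rays. Subtracting an affine function of $t$, we get a harmonic function $w$ which is bounded below and vanishes on both rays. By reflection,
$$
 w=\sum_{j\ge1}(a_jr^j+b_jr^{-j})\sin jt.
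$$
We have $|\sin jt|\le j\sin t$ on $[0,\pi]$. Since $w$ is bounded below, it follows that $\int_0^\pi w\sin jt\,dt=O(r)$. So $a_j=0$ for $j\ge2$, and $2iu_\tau$ is holomorphic at $\infty$. This function is positive on both rays, because $\partial_\nu u=1$. Hence it vanishes at $\infty$ to a finite even order, possibly zero.

For large $r$, the function $\log|g|=\log|2u_\tau|-\log|z'|$ is therefore harmonic, and it vanishes on the rays. As $z$ is univalent, Koebe's distortion theorem bounds $|z''/z'|$ by a constant times $1/\Im\tau$ for $r\ge2$. Integrating along the imaginary axis and then along circles, we get
$$
 \log|z'|=O\Bigl(\log\frac r{\sin t}\Bigr),\qquad\text{and so}\qquad
 \int_0^\pi\bigl|\log|g|\bigr|\,dt=O(\log r).
$$
Thus the sine series of $\log|g|$ contains no positive powers of $r$. It follows that $\log g$ is holomorphic at $\infty$ and that $|g(\infty)|=1$.

Now $z'=2u_\tau/g$ is holomorphic at $\infty$, and it vanishes there to an even order. Since $z$ is unbounded as $\tau\to\infty$, this order is zero.
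\end{proof}

\end{document}
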